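\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}
\usepackage[inline]{enumitem}

\title{Current fluctuations of multi-species ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}^{\mathsf T}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\maketitle

\begin{abstract}
We prove a closed formula for the long-time covariance matrix of the currents in the multi-species asymmetric simple exclusion process on a ring, for any ring size, any number of species and any asymmetry. It yields the diffusion constant of a second class particle, which was known in the totally asymmetric case, and the Kardar-Parisi-Zhang scaling function for the covariance of two coupled systems. The formula is the second order case of an identity which expresses every joint cumulant of the currents as a $q\to1$ limit of Macdonald polynomials.
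\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) on a ring is one of the few systems out of equilibrium whose current fluctuations can be computed exactly. Its particles jump to vacant neighboring sites, to the right at rate $1$ and to the left at rate $t\in[0,1)$. If there are $N$ particles on $L$ sites, their total displacement $J_N(T)$ up to time $T$ obeys a central limit theorem. The limiting variance was found by Derrida, Evans and Mukamel \cite{DEM} for $t=0$ and by Derrida and Mallick \cite{DM} for all $t$ (see also \cite{PM}). The higher cumulants were obtained by Bethe ansatz in \cite{DL} for $t=0$ and in \cite{Pr} for all $t$.

Running the systems with $N=1,\dotsc,L-1$ particles with the same clocks produces the multi-species ASEP. Its stationary measure is well understood \cite{FM, PEM, Ma}, but much less is known about the joint fluctuations of the $J_N$. The simplest joint quantity is $J_n-J_{n-1}$, the displacement of a second class particle. For $t=0$ its fluctuations were computed by Derrida and Evans \cite{DE} (see also \cite{BFMM}). Cantini \cite{Ca} extended their Bethe equations to any number of second class particles and found the mean velocities. We know of no formula for the diffusion constant of the second class particle when $t>0$, nor of a general formula for the covariance of $J_N$ and $J_M$, even when $t=0$.

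The same questions arise for the periodic Kardar-Parisi-Zhang (KPZ) equation. There the second class particle corresponds to the winding of a directed polymer \cite{Br, GK}. The covariance of two solutions with different slopes was expressed in \cite{CGS} as an expectation of a functional of Brownian bridges.

In this paper we compute the whole covariance matrix. Theorem \ref{thm:cov} states that for $N\le M$ and $d=M-N$,
\begin{equation}\label{eq:cov}
\lim_{T\to\infty}\frac{\Cov\big(J_N(T),J_M(T)\big)}{T}
=\frac{2(1-t)L}{L-1}\sum_{k\ge1}k(k+d)\,\frac{1-t^{2k+d}}{(1-t^k)(1-t^{k+d})}\,
\frac{\binom{L}{N-k}\binom{L}{M+k}}{\binom LN\binom LM}.
\end{equation}
The case $d=0$ is the formula of Derrida and Mallick, and the cases $d=0,1$ together give the diffusion constant of the second class particle. We also find all higher joint cumulants, in terms of Macdonald polynomials for general $t$ and as explicit sums over trees for $t=0$.

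The proof does not use the Bethe ansatz. Cantini, de Gier and Wheeler \cite{CGW} showed that the stationary weights of the multi-species ASEP are the values at $q=1$, $z=(1,\dotsc,1)$ of certain polynomials whose sum is a Macdonald polynomial $P_\lambda(z;q,t)$. These polynomials solve a $q$-difference equation, the quantum Knizhnik-Zamolodchikov (qKZ) equation. The matrix in this equation is a Markov matrix, tilted by the currents, and each column of height $N$ in the diagram of $\lambda$ adds $-\log q$ to the tilt of the $N$-th current. As $q\to1$ the matrix changes slowly from one step to the next, so the solution follows its top eigenvector. Taking a finite difference in $r$ columns removes the corrections to this approximation and leaves a joint cumulant of order $r$. In particular the covariance involves only two columns, for which Pieri's rule suffices.

The idea of reading current fluctuations from a limit of this kind is due to Finn and Vanicat \cite{FV}. They conjectured that the cumulant generating function of the one-species ASEP with open boundaries is a limit of Koornwinder polynomials. Theorem \ref{thm:tilt} is the analogue of their conjecture for the multi-species ASEP on a ring. More generally, quasi-classical limits of qKZ equations are known to produce eigenvectors of transfer matrices \cite{TV}.

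\subsection*{Organization of the paper}
Section \ref{sec:results} defines the model and states our results, together with the tools on which they rest. Theorems \ref{thm:cov}, \ref{thm:mac}, \ref{thm:trees} and \ref{thm:tilt} are proved in Section \ref{sec:proofs}, and their corollaries in Section \ref{sec:cors}. Section \ref{sec:tools} contains the proofs of the two technical results, Proposition \ref{prop:S} and Lemma \ref{lem:formal}. The irreducibility of the process is checked in the appendix.

\section{Model and main results}\label{sec:results}

\subsection{Multi-species ASEP on a ring}

Fix $L\ge3$ and $t\in[0,1)$. The state space $\Omega$ is the set of permutations $\sigma=(\sigma_1,\dotsc,\sigma_L)$ of $1,\dotsc,L$, where $\sigma_i$ is the class of the particle at site $i\in\Z/L\Z$. The particles at $i$ and $i+1$ are exchanged at rate $1$ if $\sigma_i<\sigma_{i+1}$ and at rate $t$ otherwise. Any multi-species ASEP on $L$ sites is obtained from this one by merging consecutive classes.

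For $0\le N\le L$ the particles of classes $1,\dotsc,N$ form an ordinary ASEP. Let $J_N(T)$ be the sum of their displacements up to time $T$, so that $J_0=J_L=0$. For $\gamma\in\R^{L-1}$ define
\begin{equation}
\Lambda(\gamma)=\lim_{T\to\infty}\frac1T\log\E\exp\Big(\sum_{N=1}^{L-1}\gamma_NJ_N(T)\Big),\qquad
\kappa(N_1,\dotsc,N_r)=\frac{\partial^r\Lambda}{\partial\gamma_{N_1}\dotsm\partial\gamma_{N_r}}(0).
\end{equation}
The process is a finite irreducible Markov chain (Lemma \ref{lem:irr}). Hence $\Lambda$ is the Perron-Frobenius eigenvalue of a tilted generator, so it is analytic and independent of the initial state. Moreover $\kappa(N_1,\dotsc,N_r)$ is the limit of $T^{-1}$ times the joint cumulant of $J_{N_1}(T),\dotsc,J_{N_r}(T)$. In particular $\kappa(N,M)$ is the covariance matrix in the central limit theorem for the currents. We set $\kappa=0$ if an argument equals $0$ or $L$.

The particle of class $n$ is a second class particle among $n-1$ first class particles and $L-n$ holes. Its diffusion constant is
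\begin{equation}\label{eq:Ddef}
D_n=\lim_{T\to\infty}\frac{\Var\big(J_n(T)-J_{n-1}(T)\big)}{T}=\kappa(n-1,n-1)+\kappa(n,n)-2\kappa(n-1,n).
\end{equation}
Throughout, $\binom Lm=0$ unless $0\le m\le L$, and we write
\begin{equation}
h_k=\frac{1+t^k}{1-t^k},\qquad \chi=\rho(1-\rho).
\end{equation}
We recall two known results for comparison. Neither is used below.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item (Derrida-Mallick \cite{DM}) For $1\le N\le L-1$,
\[
\kappa(N,N)=\frac{2(1-t)L}{L-1}\sum_{k\ge1}k^2h_k\frac{\binom L{N-k}\binom L{N+k}}{\binom LN^2}.
\]
\item (Derrida-Evans \cite{DE}) If $t=0$ and $n/L\to\rho\in(0,1)$, then $D_n\sim\frac14\sqrt{\pi\chi L}$.
\end{enumerate}
\end{prop}

\subsection{Main result on the covariance matrix}

\begin{thm}\label{thm:cov}
Let $0\le N\le M\le L$ and $d=M-N$. Then
\begin{equation}\label{eq:cov2}
\kappa(N,M)=\frac{(1-t)L}{L-1}\sum_{k\ge1}k(k+d)\,(h_k+h_{k+d})\,b_k,\qquad
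b_k=\frac{\binom{L}{N-k}\binom{L}{M+k}}{\binom LN\binom LM}.
\end{equation}
\end{thm}

This is the same as \eqref{eq:cov}.

\begin{cor}\label{cor:second}
Let $1\le n\le L$ and $s=\frac{L+1}{n(L+1-n)}$. Then
\begin{equation}\label{eq:D}
D_n=\frac{2(1-t)L}{L-1}\,s\sum_{k\ge1}k^2(2-sk^2)\,h_k\,\frac{\binom{L+1}{n-k}\binom{L+1}{n+k}}{\binom{L+1}{n}^2}.
\end{equation}
\end{cor}

On a large ring we obtain three regimes.

\begin{cor}\label{cor:large}
Let $L\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item (KPZ regime) Fix $t$. Suppose that $N/L$ and $n/L$ tend to $\rho\in(0,1)$ and that $(M-N)/\sqrt{\chi L}\to\delta\in[0,\infty)$. Then
\begin{equation}
\frac{\kappa(N,M)}{(\chi L)^{3/2}}\to(1-t)\,\mathcal R(\delta),\qquad \frac{D_n}{\sqrt{\chi L}}\to(1-t)\frac{\sqrt\pi}4,
\end{equation}
where
\begin{equation}\label{eq:R}
\mathcal R(\delta)=2\int_0^\infty z(z+\delta)e^{-z(z+\delta)}\,dz=\frac\delta2+\frac{\sqrt\pi}4(2-\delta^2)\,e^{\delta^2/4}\erfc(\delta/2).
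\end{equation}
\item (Weak asymmetry) Let $N,M,n$ be as in (a), and let $t=\exp(-\beta/\sqrt{\chi L})$ with $\beta>0$ fixed. Then
\begin{align}
\frac{\kappa(N,M)}{\chi L}&\to\beta\int_0^\infty z(z+\delta)\Big(\coth\frac{\beta z}2+\coth\frac{\beta(z+\delta)}2\Big)e^{-z(z+\delta)}\,dz,\label{eq:weak}\\
D_n&\to2\beta\int_0^\infty z^2(2-z^2)\coth\frac{\beta z}2\;e^{-z^2}\,dz.
\end{align}
\item (Separated densities) Fix $t$. If $N/L\to\rho_1$ and $M/L\to\rho_2$ with $0<\rho_1<\rho_2<1$, then
\begin{equation}
\frac{\kappa(N,M)}L\to2(1-t)(\rho_2-\rho_1)\sum_{k\ge1}\frac{k\,\zeta^k}{1-t^k},\qquad\zeta=\frac{\rho_1(1-\rho_2)}{\rho_2(1-\rho_1)}.
\end{equation}
\end{enumerate}
\end{cor}

\begin{rmk}
By \eqref{eq:R}, $\mathcal R(\delta)=\frac{\sqrt\pi}2-\frac{\sqrt\pi}8\delta^2+\frac16\delta^3+O(\delta^4)$ as $\delta\to0$, and $\mathcal R(\delta)\sim2/\delta$ as $\delta\to\infty$. Thus two coupled currents decorrelate once the particle numbers differ by much more than $\sqrt L$, and the decay is a power law. After a change of units we expect $\mathcal R$ to be the long-time covariance between two slopes in the periodic directed landscape \cite{ACS}, and \eqref{eq:weak} to be the covariance function of \cite{CGS}. These identifications require an exchange of the limits $T\to\infty$ and $L\to\infty$, which we do not prove.
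\end{rmk}

\subsection{Main results on higher cumulants}

Let $P_\lambda(z_1,\dotsc,z_L;q,t)$ be the monic Macdonald polynomial \cite[Chapter VI]{Mac}, with $t$ equal to the left jump rate. We only need its specialization
\begin{equation}
p_\lambda(x;q)=P_\lambda(e^x,1,\dotsc,1;q,t).
\end{equation}
Given $N_1,\dotsc,N_r\in\{1,\dotsc,L-1\}$, not necessarily distinct, and $B\subseteq\{1,\dotsc,r\}$, let $\lambda(B)$ be the partition whose columns have heights $N_i$, $i\in B$.

\begin{thm}\label{thm:mac}
For all $r\ge1$,
\begin{equation}\label{eq:mac}
\kappa(N_1,\dotsc,N_r)=\frac{(1-t)L^{r+1}}{L-1}\,\lim_{q\to1}\,\frac1{(1-q)^{r-1}}\sum_{B\subseteq\{1,\dotsc,r\}}(-1)^{r-|B|}\,\partial_x^2\log p_{\lambda(B)}(x;q)\Big|_{x=0}.
\end{equation}
\end{thm}

\begin{rmk}
Do{\l}\k{e}ga \cite{Do} proved that cumulants of Macdonald polynomials with respect to the concatenation of columns vanish to order $r-1$ at $q=1$. We do not use this result. Theorem \ref{thm:mac} gives a dynamical meaning to the first term that survives.
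\end{rmk}

For $t=0$ the limit can be evaluated for all $r$. Suppose that $N_1\ge\dotsb\ge N_r$. For $\nu\in\Z^r$ with $\sum_i\nu_i=0$ put
\begin{equation}\label{eq:bE}
b(\nu)=\prod_{i=1}^r\frac{\binom L{N_i+\nu_i}}{\binom L{N_i}},\qquad E(\nu)=\sum_{i=1}^r\big((N_i+\nu_i)^2-N_i^2\big).
\end{equation}
Let $\mathcal T_r$ be the set of trees on the vertices $1,\dotsc,r$, each viewed as a set of edges $ij$ with $i<j$. For $\tau\in\mathcal T_r$, $k\in\R^\tau$ and $F\subseteq\tau$, define the vector $\nu^F=\nu^F(k)$ by
\[
\nu^F_i=\sum_{j:\,ij\in F}k_{ij}-\sum_{j:\,ji\in F}k_{ji}.
\]
We write $\Pi\vdash\tau$ if $\Pi$ is a partition of the set $\tau$ into nonempty blocks, and we put $m(\Pi)=(-1)^{|\Pi|-1}(|\Pi|-1)!$.

\begin{thm}\label{thm:trees}
Let $t=0$, $r\ge2$ and $N_1\ge\dotsb\ge N_r$. Then
\begin{equation}\label{eq:trees}
\kappa(N_1,\dotsc,N_r)=\frac{(-1)^rL^{r-1}}{L-1}\sum_{\tau\in\mathcal T_r}\sum_{\Pi\vdash\tau}m(\Pi)\sum_{k\in\Z_{>0}^\tau}\Big(\sum_{F\in\Pi}E(\nu^F)\Big)\prod_{F\in\Pi}b(\nu^F),
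\end{equation}
where only finitely many terms are nonzero.
\end{thm}

The scaling limit of \eqref{eq:trees} extends the cumulants of Derrida and Lebowitz \cite{DL} to several coupled systems.

\begin{cor}\label{cor:trees}
In Theorem \ref{thm:trees} let $L\to\infty$ with $(N_i-\rho L)/\sqrt{\chi L}\to s_i\in\R$, where $\rho\in(0,1)$. Then
\begin{equation}
\frac{\kappa(N_1,\dotsc,N_r)}{L^{r-2}(\chi L)^{(r+1)/2}}\to(-1)^r\sum_{\tau\in\mathcal T_r}\sum_{\Pi\vdash\tau}m(\Pi)\int_{(0,\infty)^\tau}\mathcal E_\Pi(k)\,e^{-\mathcal E_\Pi(k)/2}\,dk,
\end{equation}
where $\mathcal E_\Pi(k)=\sum_{F\in\Pi}\sum_i\big((s_i+\nu_i^F)^2-s_i^2\big)$.
\end{cor}

If the number of columns grows as $q\to1$, we recover $\Lambda$ itself.

\begin{thm}\label{thm:tilt}
Let $t\in[0,1)$ and $\gamma\in[0,\infty)^{L-1}$. Let $\lambda^\e$ be the partition with $\lfloor L\gamma_N/\e\rfloor$ columns of height $N$ for each $N$. Then
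\[
\Phi(x)=\lim_{\e\downarrow0}\,\e\log\frac{p_{\lambda^\e}(x;e^{-\e})}{p_{\lambda^\e}(0;e^{-\e})}
\]
exists for $x\ge0$ and is smooth on $[0,\infty)$, and $\Lambda(\gamma)=\frac{(1-t)L}{L-1}\,\Phi''(0)$.
\end{thm}

\subsection{Main technical tools}\label{sec:statetools}

Measures are column vectors, and $\one v$ is the sum of the entries of $v$. Thus a stochastic matrix has columns that sum to one. Let $\M_i$ be the forward generator of the exchanges across the bond $(i,i+1)$.

Let $\lambda=(\lambda_1\ge\dotsb\ge\lambda_L=0)$ have $n_N$ columns of height $N$, so that $\lambda_a=\sum_{N\ge a}n_N$. The map $\sigma\mapsto\mu=(\lambda_{\sigma_1},\dotsc,\lambda_{\sigma_L})$ sends $\Omega$ onto the set $\Omega_\lambda$ of rearrangements of $\lambda$. It merges classes, in a way that depends only on the support of $n=(n_N)$. The matrices $\M_i$ descend to $\Omega_\lambda$, where $\mu_i$ and $\mu_{i+1}$ are exchanged at rate $1$ if $\mu_i>\mu_{i+1}$ and at rate $t$ if $\mu_i<\mu_{i+1}$.

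\begin{prop}[Cantini-de Gier-Wheeler \cite{CGW}, Corteel-Mandelshtam-Williams \cite{CMW}]\label{prop:qkz}
There is a vector $G=(g_\mu)_{\mu\in\Omega_\lambda}$ of polynomials in $z_1,\dotsc,z_L$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $1\le i\le L-1$, \ $G(\dotsc,z_{i+1},z_i,\dotsc)=\Big(I+\dfrac{z_i-z_{i+1}}{z_i-tz_{i+1}}\,\M_i\Big)G(\dotsc,z_i,z_{i+1},\dotsc)$.
\item $g_{(\mu_2,\dotsc,\mu_L,\mu_1)}(z_2,\dotsc,z_L,qz_1)=q^{\mu_1}g_\mu(z_1,\dotsc,z_L)$.
\item $\sum_\mu g_\mu=P_\lambda(z;q,t)$.
\item Every coefficient of $g_\mu$ is a finite sum of finite products of the factors $q$, $t$ and $(1-t)/(1-q^at^b)$, with integers $a,b\ge1$.
\end{enumerate}
\end{prop}

We have reflected the ring relative to these references: $g_\mu(z)=f_{(\mu_L,\dotsc,\mu_1)}(z_L,\dotsc,z_1)$, where the $f_\mu$ are the ASEP polynomials of \cite{CMW}. Part (a) is the matrix form of the relations $T_if_\mu=f_{s_i\mu}$ for $\mu_i>\mu_{i+1}$ and $T_if_\mu=tf_\mu$ for $\mu_i=\mu_{i+1}$. Here $s_i$ transposes $i$ and $i+1$, and $T_i=t-\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}(1-s_i)$. Part (d) is read off from the multiline queue formula of \cite{CMW}.

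By (d), the coefficients of $G$ are analytic near $q=1$ and nonnegative for $0<q\le1$. Since $P_\lambda$ is monic, $p_\lambda(x;q)>0$ for such $q$. In particular $\log p_\lambda$ is analytic in $(x,q)$ near $\R\times\{1\}$.

For $u\in\R^{L-1}$ put $\omega(a)=\sum_{N\ge a}u_N$. Let $V_u$ be the weighted rotation which sends the unit mass at $\sigma$ to $e^{\omega(\sigma_L)}$ times the unit mass at $(\sigma_L,\sigma_1,\dotsc,\sigma_{L-1})$. Define
\begin{equation}\label{eq:S}
S(x,u)=V_u\,(I+c\,\M_{L-1})\dotsm(I+c\,\M_1),\qquad c=c(x)=\frac{e^x-1}{e^x-t}.
\end{equation}
If $u$ vanishes outside the support of $n$, then $S(x,u)$ descends to a matrix $S_\lambda(x,u)$ on $\Omega_\lambda$. The next result links this matrix both to $\Lambda$ and to $G$.

\begin{prop}\label{prop:S}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $x>0$ the matrices $S(x,u)$ and $S_\lambda(x,u)$ are nonnegative and primitive, and they have the same Perron-Frobenius eigenvalue $\Theta(x,u)$. They are stochastic if $u=0$.
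\item The function $\log\Theta$ extends analytically to a neighborhood of $\{0\}\times\R^{L-1}$, and
\begin{equation}\label{eq:ThetaLambda}
\partial_x\log\Theta(0,u)=\frac{L-1}{(1-t)L}\,\Lambda(u/L).
\end{equation}
\item If $q=e^{-\e}$, then $\Psi(x)=G(e^x,1,\dotsc,1)$ satisfies
\begin{equation}\label{eq:diff}
\Psi(x+\e)=S_\lambda(x,\e n)\,\Psi(x),\qquad x\ge0.
\end{equation}
\end{enumerate}
\end{prop}

The last tool says that an equation such as \eqref{eq:diff} determines the expansion of its normalized solution. All formal power series in it have coefficients that are smooth functions of $x\in(0,\infty)$.

\begin{lem}\label{lem:formal}
Let $A$ be a matrix-valued formal power series in variables $w=(w_1,\dotsc,w_j)$, whose constant term is primitive and stochastic for every $x>0$. Let $\ell$ be a linear form in $w$, possibly zero. There is exactly one pair consisting of a vector-valued series $\pi$ and a scalar series $\theta$ such that
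\begin{equation}\label{eq:formal}
A(x)\,\pi(x)=\theta(x)\,\pi(x+\ell),\qquad\one\pi=1,
\end{equation}
where $\pi(x+\ell)$ stands for $\sum_{i\ge0}\ell^i\,\partial_x^i\pi(x)/i!$.
\end{lem}

\section{Proof of Theorems \ref{thm:cov}, \ref{thm:mac}, \ref{thm:trees} and \ref{thm:tilt}}\label{sec:proofs}

We begin with Theorem \ref{thm:mac}, since Theorems \ref{thm:cov} and \ref{thm:trees} are evaluations of \eqref{eq:mac}. In this section $q=e^{-\e}$.

\subsection{Proof of Theorem \ref{thm:mac}}\label{sec:proofmac}

Apply Lemma \ref{lem:formal} with $w=(\e,u)$, with $\ell=\e$, and with $A$ the Taylor series of $S(x,u)$ at $u=0$. Denote the solution by $\pi(x;\e,u)$, $\theta(x;\e,u)$. It does not involve any partition. We identify two of its specializations.

First put $\e=0$. Equation \eqref{eq:formal} becomes an eigenvalue equation, which is solved by the Taylor series of the normalized Perron-Frobenius eigenvector and of its eigenvalue. By the uniqueness in Lemma \ref{lem:formal} with $w=u$ and $\ell=0$,
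\begin{equation}\label{eq:spec1}
\theta(x;0,u)=\Theta(x,u)\qquad\text{as power series in $u$.}
\end{equation}

Next fix $\lambda$ with column numbers $n$, put $u=\e n$, and push $\pi$ forward to $\Omega_\lambda$. This gives a solution of \eqref{eq:formal} with $w=\ell=\e$ and $A=S_\lambda(x,\e n)$. By \eqref{eq:diff} and Proposition \ref{prop:qkz}(c), another solution is given by the Taylor series in $\e$ of $\Psi(x)/p_\lambda(x;q)$ and $p_\lambda(x+\e;q)/p_\lambda(x;q)$. The two solutions coincide, so
\begin{equation}\label{eq:spec2}
\log p_\lambda(x+\e;q)-\log p_\lambda(x;q)=\log\theta(x;\e,\e n)\qquad\text{as power series in $\e$.}
\end{equation}

Now define
\begin{equation}\label{eq:K}
K(x,\e)=\sum_{B\subseteq\{1,\dotsc,r\}}(-1)^{r-|B|}\log p_{\lambda(B)}(x;e^{-\e})=\sum_{j\ge0}K_j(x)\,\e^j.
\end{equation}
Take the alternating sum of \eqref{eq:spec2} over $\lambda=\lambda(B)$. On the right-hand side this applies the finite differences in the variables $n_{N_1},\dotsc,n_{N_r}$ at $n=0$. A monomial $\e^iu^\alpha$ of $\log\theta$ has become $\e^{i+|\alpha|}n^\alpha$. The finite differences annihilate $n^\alpha$ if $|\alpha|<r$, and they act as the corresponding partial derivatives if $|\alpha|=r$. So there is no term of order less than $\e^r$, and only monomials with $i=0$ and $|\alpha|=r$ contribute at order $\e^r$. By \eqref{eq:spec1}, for $x>0$,
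\begin{equation}\label{eq:Kdiff}
K(x+\e,\e)-K(x,\e)=\e^r\,\partial_{u_{N_1}}\dotsm\partial_{u_{N_r}}\log\Theta(x,0)+O(\e^{r+1}).
\end{equation}

If $K_0,\dotsc,K_{j-1}$ are constant on $(0,\infty)$, then the coefficient of $\e^{j+1}$ on the left of \eqref{eq:Kdiff} is $K_j'(x)$. By induction $K_j'=0$ for $j\le r-2$, and
\[
K_{r-1}'(x)=\partial_{u_{N_1}}\dotsm\partial_{u_{N_r}}\log\Theta(x,0).
\]
Both sides are smooth up to $x=0$ by Proposition \ref{prop:S}(b). Differentiating there and using \eqref{eq:ThetaLambda}, we get $K_j''(0)=0$ for $j\le r-2$ and
\begin{equation}\label{eq:kappaK}
\kappa(N_1,\dotsc,N_r)=\frac{(1-t)L^{r+1}}{L-1}\,K_{r-1}''(0).
\end{equation}
Since $1-q\sim\e$, this is \eqref{eq:mac}. \qed

\subsection{Proof of Theorem \ref{thm:cov}}

Write $e_m$ for the elementary symmetric polynomial evaluated at $(e^x,1,\dotsc,1)$, with $e_m=0$ unless $0\le m\le L$. Then
\[
e_m=\binom Lm\Big(1+\frac mL(e^x-1)\Big)=\binom Lm\exp\Big(\frac mL\,x+\Big(\frac mL-\frac{m^2}{L^2}\Big)\frac{x^2}2+O(x^3)\Big).
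\]
Hence, if $\sum_i\nu_i=0$, we have in the notation \eqref{eq:bE}
\begin{equation}\label{eq:ratio}
\prod_{i=1}^r\frac{e_{N_i+\nu_i}}{e_{N_i}}=b(\nu)\Big(1-\frac{E(\nu)}{2L^2}\,x^2+O(x^3)\Big).
\end{equation}

Both sides of \eqref{eq:cov2} vanish if $N=0$ or $M=L$, so assume that $1\le N\le M\le L-1$. Let $[M,N]$ be the partition with columns of heights $M$ and $N$. A Macdonald polynomial with one column is an elementary symmetric polynomial. Pieri's rule \cite[VI.(6.24)(iv)]{Mac} therefore gives
\begin{equation}\label{eq:pieri}
e_Me_N=\sum_{k=0}^{\min(N,L-M)}\psi_k\;p_{[M+k,N-k]}.
\end{equation}
The coefficient $\psi_k$ is defined as follows. Give a box with arm length $a$ and leg length $l$ the weight $(1-q^at^{l+1})/(1-q^{a+1}t^l)$. Consider the boxes of $[M,0]$ which share a column, but no row, with the added boxes. Then $\psi_k$ is the product, over these boxes, of the weight in $[M+k,N-k]$ divided by the weight in $[M,0]$.

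There are no such boxes if $k=0$, so $\psi_0=1$. If $k\ge1$, they are the boxes of the first column in rows $N-k+1,\dotsc,M$. Their arm length is $0$, and their leg length increases from $l\in\{0,\dotsc,k+d-1\}$ to $l+k$. Thus
\[
\psi_k=\prod_{l=0}^{k+d-1}\frac{1-t^{l+k+1}}{1-qt^{l+k}}\cdot\frac{1-qt^l}{1-t^{l+1}}.
\]
The term $l=0$ contains the factor $1-q$, and at $q=1$ the remaining factors telescope. We obtain
\[
\psi_k=\e\,\frac{1-t^{2k+d}}{(1-t^k)(1-t^{k+d})}+O(\e^2)=\e\,\frac{h_k+h_{k+d}}2+O(\e^2).
\]
In particular \eqref{eq:pieri} shows that $p_{[M',N']}=e_{M'}e_{N'}+O(\e)$ for every partition with at most two columns. Inserting this into the terms $k\ge1$ of \eqref{eq:pieri}, we find that the function \eqref{eq:K} with $(N_1,N_2)=(M,N)$ is
\[
K(x,\e)=\log\frac{p_{[M,N]}}{e_Me_N}=-\e\sum_{k\ge1}\frac{h_k+h_{k+d}}2\,\frac{e_{M+k}\,e_{N-k}}{e_M\,e_N}+O(\e^2).
\]
For $\nu=(k,-k)$ we have $b(\nu)=b_k$ and $E(\nu)=2k(k+d)$. So \eqref{eq:ratio} gives
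\[
K_1''(0)=\frac1{L^2}\sum_{k\ge1}k(k+d)(h_k+h_{k+d})\,b_k,
\]
and \eqref{eq:cov2} follows from \eqref{eq:kappaK}. \qed

\subsection{Proof of Theorem \ref{thm:trees}}

On formal power series in $y_1/y_2,\dotsc,y_{r-1}/y_r$ define a linear functional by
\[
\langle y_1^{\nu_1}\dotsm y_r^{\nu_r}\rangle=\prod_{i=1}^re_{N_i+\nu_i}/e_{N_i}.
\]
It vanishes on all but finitely many monomials, and $\langle1\rangle=1$. It factorizes over series that involve disjoint sets of the $y_i$. For $t=0$ we have the raising operator formula
\begin{equation}\label{eq:raising}
\frac{p_{\lambda(B)}(x;q)}{\prod_{i\in B}e_{N_i}}=\Big\langle\prod_{i<j,\ i,j\in B}\frac{1-y_i/y_j}{1-qy_i/y_j}\Big\rangle.
\end{equation}
Indeed, the algebra automorphism in \cite[VI.(5.1)]{Mac} sends $P_\lambda(\cdot\,;q,0)$ to the Hall-Littlewood function $Q_{\lambda'}(\cdot\,;q)$, and in particular it sends the $m$-th elementary symmetric function to $Q_{(m)}$. It turns \eqref{eq:raising}, before specialization of the variables, into the classical formula \cite[III.(2.15$'$)]{Mac} for $Q_{\lambda'}$.

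The factor indexed by $ij$ in \eqref{eq:raising} equals $\exp Y_{ij}$, where
\[
Y_{ij}=-\sum_{k\ge1}\frac{1-q^k}k\,(y_i/y_j)^k=-\e\sum_{k\ge1}(y_i/y_j)^k+O(\e^2).
\]
Let $\cum$ denote joint cumulants with respect to $\langle\cdot\rangle$. As a power series in $\e$, the logarithm of \eqref{eq:raising} is
\[
\sum_{l\ge1}\frac1{l!}\sum_{a_1,\dotsc,a_l}\cum(Y_{a_1},\dotsc,Y_{a_l}),
\]
where $a_1,\dotsc,a_l$ range over the edges with both ends in $B$.

Now take the alternating sum \eqref{eq:K}. The terms $\log e_{N_i}$ cancel because $r\ge2$, and a tuple of edges survives only if it touches all $r$ vertices. By the factorization property, its cumulant vanishes unless these edges form a connected graph. Hence $l\ge r-1$. The terms of order $\e^{r-1}$ come from the trees, each listed in $(r-1)!$ orders. Expressing cumulants through moments, we get
\[
K_{r-1}(x)=(-1)^{r-1}\sum_{\tau\in\mathcal T_r}\sum_{\Pi\vdash\tau}m(\Pi)\sum_{k\in\Z_{>0}^\tau}\prod_{F\in\Pi}\big\langle y^{\nu^F}\big\rangle.
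\]
Each $F$ is a forest, so the linear map $k\mapsto(\nu^F)_{F\in\Pi}$ is injective and the sum is finite. Now \eqref{eq:ratio} and \eqref{eq:kappaK} give \eqref{eq:trees}. \qed

\subsection{Proof of Theorem \ref{thm:tilt}}

Let $n^\e$ be the column numbers of $\lambda^\e$ and put $u=L\gamma$, so that $\e n^\e\to u$. For small $\e$ the support of $n^\e$ is that of $u$. We may therefore identify the spaces $\Omega_{\lambda^\e}$ with each other and write $\bar S$ for $S_{\lambda^\e}$. Put $p(x)=p_{\lambda^\e}(x;e^{-\e})$ and $\pi_\e(x)=\Psi(x)/p(x)$. By Proposition \ref{prop:qkz}(c),(d), $\pi_\e(x)$ is a probability vector and $p$ is nondecreasing. By \eqref{eq:diff} and \eqref{eq:S}, for $x\ge0$,
\begin{equation}\label{eq:step}
\frac{p(x+\e)}{p(x)}=\one\bar S(x,\e n^\e)\,\pi_\e(x)\in\Big[1,\ \exp\sum_Nu_N\Big].
\end{equation}

Let $x_\e\to x>0$ and fix $j$. Iterating \eqref{eq:diff} $j$ times, starting from $x_\e-j\e$, shows that any limit point of $\pi_\e(x_\e)$ is proportional to $\bar S(x,u)^jv$ for some probability vector $v$. This holds for all $j$, and $\bar S(x,u)$ is primitive. Hence the limit point is the Perron-Frobenius eigenvector, and $p(x_\e+\e)/p(x_\e)\to\Theta(x,u)$.

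Sum the logarithm of \eqref{eq:step} over the multiples of $\e$ in $[0,x]$ and multiply by $\e$. Bounded convergence and the monotonicity of $p$ give
\[
\Phi(x)=\int_0^x\log\Theta(x',u)\,dx'.
\]
The theorem now follows from Proposition \ref{prop:S}(b). \qed

\section{Proofs of Corollaries \ref{cor:second}, \ref{cor:large} and \ref{cor:trees}}\label{sec:cors}

\subsection{Proof of Corollary \ref{cor:second}}

Let $W_k$ be the ratio of binomial coefficients in \eqref{eq:D}. Put $\xi=k/n$ and $\eta=k/(L+1-n)$, so that $\xi+\eta=sk$. Comparing factorials, we see that the coefficient $b_k$ in \eqref{eq:cov2} equals $W_k(1-\xi^2)$ if $N=M=n-1$, and $W_k(1-\eta^2)$ if $N=M=n$. If $(N,M)=(n-1,n)$, then
\[
b_k=W_k(1-\xi)(1-\eta),\qquad b_{k-1}=W_k(1+\xi)(1+\eta).
\]
In $\kappa(n-1,n)$ shift the summation index by one in the terms containing $h_{k+1}$. Then \eqref{eq:Ddef} becomes $D_n=\frac{2(1-t)L}{L-1}\sum_{k\ge1}k\,h_kW_kU_k$, where
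\begin{align*}
U_k&=k(2-\xi^2-\eta^2)-(k+1)(1-\xi)(1-\eta)-(k-1)(1+\xi)(1+\eta)\\
&=2(\xi+\eta)-k(\xi+\eta)^2=sk(2-sk^2).
\end{align*}
This is \eqref{eq:D}. \qed

\subsection{Proof of Corollary \ref{cor:large}}

For $k\le\min(N,L-M)$ we have
\begin{equation}\label{eq:prod}
b_k=\prod_{j=1}^k\Big(1-\frac{d+2j-1}{M+j}\Big)\Big(1-\frac{d+2j-1}{L-N+j}\Big)\le e^{-2k(k+d)/L},
\end{equation}
because both denominators are at most $L$. For larger $k$ we have $b_k=0$.

In cases (a) and (b), \eqref{eq:prod} shows that $b_k\to e^{-z(z+\delta)}$ when $k/\sqrt{\chi L}\to z$. The same formula with $(L+1,n,n)$ in place of $(L,N,M)$ gives a Gaussian bound on $W_k$ and the limit $W_k\to e^{-z^2}$. Also $s\chi L\to1$.

In case (a), $h_k$ is bounded and tends to $1$ as $k\to\infty$. In case (b),
\[
h_k=\coth\frac{\beta k}{2\sqrt{\chi L}}\le1+\frac{2\sqrt{\chi L}}{\beta k},\qquad(1-t)\sqrt{\chi L}\to\beta.
\]
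In both cases \eqref{eq:cov2} and \eqref{eq:D}, suitably normalized, are Riemann sums in $z=k/\sqrt{\chi L}$. Their summands are dominated by a polynomial times a Gaussian, so they converge to the corresponding integrals. The closed form in \eqref{eq:R} follows from the substitution $z'=z+\delta/2$ and an integration by parts. The limit of $D_n$ in (a) follows from $2\int_0^\infty z^2(2-z^2)e^{-z^2}dz=\sqrt\pi/4$.

In case (c), for fixed $k$ we have $b_k\to\zeta^k$, $(k+d)/L\to\rho_2-\rho_1$ and $h_k+h_{k+d}\to2/(1-t^k)$. The bound in \eqref{eq:prod} decays geometrically in $k$, uniformly for large $L$, so we may pass to the limit term by term. \qed

\subsection{Proof of Corollary \ref{cor:trees}}

Let $f(j)=\binom Lj\rho^j(1-\rho)^{L-j}$. Since $\sum_i\nu_i=0$,
\[
b(\nu)=\prod_i\frac{f(N_i+\nu_i)}{f(N_i)},\qquad E(\nu)=\sum_i\big((N_i-\rho L+\nu_i)^2-(N_i-\rho L)^2\big).
\]
Suppose that $k/\sqrt{\chi L}\to k'$. Then $\sum_{F\in\Pi}E(\nu^F)/(\chi L)\to\mathcal E_\Pi(k')$, and the local central limit theorem gives $\prod_{F\in\Pi}b(\nu^F)\to e^{-\mathcal E_\Pi(k')/2}$.

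By Stirling's formula, $f(j)\le CL^{-1/2}e^{-(j-\rho L)^2/(CL)}$ for all $j$, with $C$ independent of $L$. The map $k\mapsto(\nu^F)_{F\in\Pi}$ is injective, so we obtain a Gaussian bound in $k/\sqrt L$. Each sum over $k$ in \eqref{eq:trees}, divided by $(\chi L)^{(r+1)/2}$, is therefore a dominated Riemann sum in $r-1$ variables. This gives the stated limit. \qed

\section{Proof of Proposition \ref{prop:S} and Lemma \ref{lem:formal}}\label{sec:tools}

\subsection{Proof of Proposition \ref{prop:S}}

Let $Q_N(T)$ be the net number of particles of class at most $N$ that have crossed the bond $(L,1)$ by time $T$. An exchange across this bond changes $\sum_Nu_NQ_N$ by $\omega(\sigma_L)-\omega(\sigma_1)$, where $\sigma$ is the state before the exchange. Let $\M_L^u$ be the matrix obtained from $\M_L$ by multiplying each off-diagonal entry by the exponential of this change. Put
\[
\M^u=\M_1+\dotsb+\M_{L-1}+\M_L^u.
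\]
By the Feynman-Kac formula, the Perron-Frobenius eigenvalue of $\M^u$ is the exponential growth rate of $\E\exp\sum_Nu_NQ_N(T)$. Since $|J_N-LQ_N|\le L^2$, this eigenvalue is $\Lambda(u/L)$.

Write $V=V_u$ and $R=(I+c\M_{L-1})\dotsm(I+c\M_1)$. We have $V^L=e^{|u|}I$ with $|u|=\sum_NNu_N$. Hence
\begin{equation}\label{eq:SL}
S^L=(VR)^L=e^{|u|}\,(V^{-(L-1)}RV^{L-1})\dotsm(V^{-1}RV)\,R.
\end{equation}
For $0\le j\le L-1$ the matrix $V^j$ rotates by $j$ sites and multiplies by $\exp\big(\omega(\sigma_{L-j+1})+\dotsb+\omega(\sigma_L)\big)$. So for $1\le i\le L-1$ the matrix $V^{-j}\M_iV^j$ performs exchanges across the bond $(i-j,i-j+1)$. Such an exchange preserves this weight unless $i=j$, in which case the bond is $(L,1)$. It follows that, with indices modulo $L$,
\begin{equation}\label{eq:conj}
V^{-j}\M_iV^j=\M_{i-j}\quad\text{if }i\ne j,\qquad V^{-i}\M_iV^i=\M_L^u.
\end{equation}
Each of the $L$ bonds occurs for exactly $L-1$ pairs $(i,j)$.

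\paragraph{Part (a)} For $x>0$ we have $0<c<1$, so every $I+c\M_i$ is stochastic with a positive diagonal. By \eqref{eq:SL} and \eqref{eq:conj}, $S^L$ has a positive diagonal and a positive entry for every possible jump of the ASEP. By Lemma \ref{lem:irr}, $S$ is primitive. Primitivity passes to $S_\lambda$. The push-forward of the positive eigenvector of $S$ is a positive eigenvector of $S_\lambda$ with the same eigenvalue. Finally $V_0$ is a permutation matrix, so $S(x,0)$ and $S_\lambda(x,0)$ are stochastic.

\paragraph{Part (b)} Expanding \eqref{eq:SL} in $c$ and using \eqref{eq:conj}, we can write
\[
S(x,u)^L=e^{|u|}\big(I+c(x)H(x,u)\big),\qquad H(0,u)=(L-1)\,\M^u,
\]
where $H$ is analytic near $x=0$. The eigenvalue $(L-1)\Lambda(u/L)$ of $H(0,u)$ is simple and has a positive eigenvector. It therefore continues to an analytic eigenvalue $\alpha(x,u)$ of $H(x,u)$, whose eigenvector stays positive for small real $x$. For small $x>0$ this must be the Perron-Frobenius eigenvector of $S^L$. Thus
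\[
L\log\Theta(x,u)=|u|+\log\big(1+c(x)\,\alpha(x,u)\big).
\]
The right-hand side is analytic across $x=0$. Since $c(0)=0$ and $c'(0)=1/(1-t)$, we obtain \eqref{eq:ThetaLambda}.

\paragraph{Part (c)} Apply Proposition \ref{prop:qkz}(a) for $i=1,\dotsc,L-1$ in turn, moving the variable $e^x$ from the first position to the last. This gives $G(1,\dotsc,1,e^x)=R\,\Psi(x)$. Proposition \ref{prop:qkz}(b) at $z=(e^{x+\e},1,\dotsc,1)$ reads
\[
g_{(\mu_L,\mu_1,\dotsc,\mu_{L-1})}(e^{x+\e},1,\dotsc,1)=e^{\e\mu_L}\,g_\mu(1,\dotsc,1,e^x).
\]
For $u=\e n$ we have $\omega(\sigma_L)=\e\lambda_{\sigma_L}=\e\mu_L$. So the last identity says that $\Psi(x+\e)=V_{\e n}\,G(1,\dotsc,1,e^x)$ on $\Omega_\lambda$, and \eqref{eq:diff} follows. \qed

\subsection{Proof of Lemma \ref{lem:formal}}

Let a subscript $m$ denote the homogeneous part of degree $m$ in $w$. In degree $0$, \eqref{eq:formal} reads $A_0\pi_0=\theta_0\pi_0$ and $\one\pi_0=1$. Applying $\one$ gives $\theta_0=1$. So $\pi_0$ is the unique stationary vector of $A_0$, and it is smooth in $x$. In degree $m\ge1$ the equations read
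\[
(A_0-I)\pi_m-\theta_m\pi_0=v_m,\qquad\one\pi_m=0,
\]
where $v_m$ is determined by $A$, by the $\pi_i$ and $\theta_i$ with $i<m$, and by their derivatives in $x$. Since $A_0$ is primitive and stochastic, $A_0-I$ maps the space of vectors with zero sum bijectively onto itself. Therefore $\theta_m=-\one v_m$, and $\pi_m$ is the unique vector with zero sum such that $(A_0-I)\pi_m=v_m+\theta_m\pi_0$. Both are smooth in $x$. Induction on $m$ gives existence and uniqueness. \qed

\appendix

\section{Irreducibility}

The following fact is standard, and we include a proof for completeness.

\begin{lem}\label{lem:irr}
For every $t\in[0,1)$ the multi-species ASEP on $\Omega$ is irreducible.
\end{lem}

\begin{proof}
We use only the jumps of rate $1$. If the particle of class $1$ passes the other $L-1$ particles, the configuration is rotated by one site. It is therefore enough to realize every exchange of two neighbors up to a rotation. Let $a<b$. The exchange $(a,b)\to(b,a)$ is a jump. We realize $(b,a)\to(a,b)$ by induction on $a$, by carrying $a$ to the right past the remaining $L-2$ particles. Passing a class $a'>a$ is a jump. Passing a class $a'<a$ is the exchange $(a,a')\to(a',a)$, which is available by the induction hypothesis.
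\end{proof}

\end{document}
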